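\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\kk}{\boldsymbol{k}}
\newcommand{\veta}{\boldsymbol{\eta}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\sh}{\mathrm{sh}}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\adj}{adj}

\title[Short relations among finite colored multiple zeta values]{Short relations among finite and symmetric colored multiple zeta values}
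\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The cyclotomic Kaneko--Zagier conjecture predicts that finite and symmetric colored multiple zeta values have the same linear relations.
We prove the implication from finite to symmetric values for all relations of bounded length and weight that hold modulo all large primes, uniformly in the level, up to multiples of colored multiple zeta values of bounded level.
No transcendence conjecture is assumed.
The main step is a theorem of Manin--Mumford type: for most primes, a congruence among finite multiple polylogarithms in several variables at a generic torsion point extends to the whole fibre of the Frobenius map through that point.
We also obtain the linear independence of finite values with generic colors.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mu_N$ be the group of $N$-th roots of unity.
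For $\kk=(k_1,\ldots,k_r)\in\Z_{>0}^r$, $\veta=(\eta_1,\ldots,\eta_r)\in\mu_N^r$ and a class $\alpha\in(\Z/N\Z)^\times$, Tasaka \cite{T} defines the finite colored multiple zeta value
\[
L^{\mathcal A}_\alpha\binom{\veta}{\kk}=\Bigg(\sum_{p>m_1>\cdots>m_r>0}\frac{\eta_1^{m_1}\cdots\eta_r^{m_r}}{m_1^{k_1}\cdots m_r^{k_r}}\bmod\PP\Bigg)_{p\equiv\alpha\ (N)},
\]
where $\PP$ is a prime of $\Q(\mu_N)$ chosen above $p$ and finitely many $p$ are ignored.
He also defines a complex number $L^{\mathcal S}_\alpha\binom{\veta}{\kk}$, the symmetric colored multiple zeta value, which we recall in \eqref{eq:LS}.
The integers $N$ and $k_1+\cdots+k_r$ are the level and the weight.
According to \cite[Conjecture 6.1]{T}, the linear relations over $\Q(\mu_N)$ among the finite values are exactly those among the symmetric values modulo $2\pi i$.
The case $N=1$ is the conjecture of Kaneko and Zagier \cite{KZ}.
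Earlier cyclotomic versions are due to Singer and Zhao \cite{SZ} and to Jarossay \cite{J}.

Most of the evidence consists of relations that can be proved on both sides, such as those of \cite[\S5]{T}.
For $N=1$ all the expected relations are known on both sides (see \cite{Ro,Se}).
To transfer an \emph{arbitrary} relation among finite values, one must also show that unexpected congruences fail for infinitely many primes.
Progress on this is recent.
Matsusaka \cite{M} proved that some finite multiple zeta value of weight $3$ or $5$ is non-zero, and Bachmann \cite{B} proved that there are infinitely many non-Wolstenholme primes and infinitely many non-Wieferich primes.

In this paper we transfer relations in every weight and at every level, provided that the number of terms is bounded and that values of bounded level are neglected.
Let $\mathcal Z^{(M)}_j$ be the $\overline\Q$-span of the classical colored multiple zeta values of level $M$ and weight $j$, let $\mathcal Z^{(\infty)}_j=\bigcup_M\mathcal Z_j^{(M)}$, and put
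\[
\mathcal I^{(M)}_k=\sum_{j=1}^k\mathcal Z^{(M)}_j\,\mathcal Z^{(\infty)}_{k-j}.
\]
This is the weight $k$ part of the graded ideal generated by the values of level $M$ and positive weight.
If $4\mid M$, then $\pi i\in\mathcal Z_1^{(M)}$.

\begin{theorem}\label{thm:main}
Let $k,\ell\ge1$ and $\varepsilon>0$.
There is an integer $M=M(k,\ell,\varepsilon)$ with the following property.
Let $N$ be any positive integer.
For $1\le i\le\ell$, let $\binom{\veta_i}{\kk_i}$ be an index of level $N$ and weight $k$, and let $\omega_i\in\mu_N$ and $c_i\in\Q(\mu_N)$.
Let $\mathcal C$ be the set of $\alpha\in(\Z/N\Z)^\times$ such that
\begin{equation}\label{eq:relA}
\sum_{i=1}^\ell c_i\,\omega_i^\alpha\,L^{\mathcal A}_\alpha\binom{\veta_i}{\kk_i}=0
\end{equation}
for every choice of the primes $\PP$.
Then
\begin{equation}\label{eq:relS}
\sum_{i=1}^\ell c_i\,\omega_i^\alpha\,L^{\mathcal S}_\alpha\binom{\veta_i}{\kk_i}\equiv0\pmod{\mathcal I_k^{(M)}}
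\end{equation}
for all but at most $\varepsilon\varphi(N)$ classes $\alpha\in\mathcal C$.
If $\mathcal C=(\Z/N\Z)^\times$, then \eqref{eq:relS} holds for every $\alpha$.
\end{theorem}

The integer $M$ depends neither on $N$ nor on the coefficients.
The factors $\omega_i^\alpha$ are allowed because they occur in the reversal relation \cite[Proposition 5.1]{T}.
Homogeneous polynomial relations are covered too, since the harmonic product makes them linear.

Theorem \ref{thm:main} falls short of the conjecture in three ways.
It says nothing when $N$ divides $M$, and so nothing about the case $N=1$.
It needs the relation in a positive proportion of the classes and at every $\PP$, whereas the conjecture concerns one class at a time.
Finally, it gives only one of the two implications.

The proof passes through functions on a torus.
Let $z=(z_1,\ldots,z_g)$.
A \emph{twisted index} is a tuple $s=(y_0;y_1,\ldots,y_r;\kk)$ in which each $y_j$ is a monomial $\xi z^v$, with $\xi$ a root of unity and $v\in\Z^g$.
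We put
\[
L_p(s)=y_0^p\sum_{p>m_1>\cdots>m_r>0}\frac{y_1^{m_1}\cdots y_r^{m_r}}{m_1^{k_1}\cdots m_r^{k_r}}.
\]
Apart from the factor $y_0^p$, this is a finite multiple polylogarithm in the sense of Sakugawa and Seki \cite{SS}.
A \emph{family} is a finite list of twisted indices.
A point $\eta\in\mu_N^g$ is called \emph{$B$-generic} if $\eta^v\ne1$ for all $v\in\Z^g$ with $0<\max_j|v_j|\le B$.
The density of a set of primes of $\Q(\mu_N)$ is defined in \S\ref{ssec:notations}.

\begin{theorem}\label{thm:lift}
Let $s_1,\ldots,s_\ell$ be a family and let $\varepsilon>0$.
There is $B$ with the following property.
Suppose that $\mu_N$ contains the roots of unity occurring in the family, that $\eta\in\mu_N^g$ is $B$-generic, and that $c_1,\ldots,c_\ell\in\Q(\mu_N)$.
Put $\Phi_p=\sum_ic_iL_p(s_i)$.
Then, for all $\PP$ outside a set of upper density at most $\varepsilon$,
\[
\Phi_p(\eta)\equiv0\bmod\PP\quad\Longrightarrow\quad\Phi_p(z)\equiv0\bmod\big(\PP,\,z_1^p-\eta_1^p,\ldots,z_g^p-\eta_g^p\big).
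\]
\end{theorem}

Thus one congruence forces $p^g$ congruences, one for each residue class of the exponent of $z$ modulo $p$.
This is in the spirit of Mann's theorem on short vanishing sums of roots of unity \cite{Mann} and of the Manin--Mumford theorem for tori \cite{L}.
It has the following consequence, which is a special case of Theorem \ref{thm:indep}.

\begin{corollary}\label{cor:indep}
Let $g,N_0,k\ge1$ and $\varepsilon>0$.
There is $B$ with the following property.
Let $N_0\mid N$ and let $\eta\in\mu_N^g$ be $B$-generic.
Then a non-trivial linear relation over $\Q(\mu_N)$ among the values
\[
L^{\mathcal A}_\alpha\binom{a_1,\,a_2/a_1,\ldots,a_r/a_{r-1}}{k_1,\,k_2,\ldots,k_r},\qquad a_j\in\mu_{N_0}\cdot\{\eta_1,\ldots,\eta_g\},
\]
of weight at most $k$ holds, for every choice of the $\PP$, in at most $\varepsilon\varphi(N)$ classes $\alpha$.
\end{corollary}

We use a determinant that has small rank modulo many primes, as Matsusaka does in \cite{M}.
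Our zero estimate and the passage to powers of a solution follow the method of Siegel and Shidlovskii \cite{Sh}.
Two further points are needed.
First, monomials have height zero at torsion points, so that polynomial coefficients of very large degree cost almost nothing.
Second, the functions $L_p(s)$ involve constants, such as finite multiple zeta values of level one, whose relations are unknown.
We make them harmless by multiplying $t$ Galois conjugates of the given relation, chosen in an arithmetic progression.
The relation then saves a factor exponential in $t$, while the constants cost only a power of $t$.

Section 2 constructs the differential system satisfied by the $L_p(s)$.
Section 3 collects two facts about points on hypersurfaces, and Section 4 contains the determinant estimate.
We prove Theorem \ref{thm:lift} in Section 5, and Theorem \ref{thm:main} and Corollary \ref{cor:indep} in Section 6.

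\section{Differential systems for truncated sums}

\subsection{Notations}\label{ssec:notations}

We write $K=\Q(\mu_N)\subset\C$, and $\OO_K$ for its ring of integers.
For a prime $\PP$ of $K$, the letter $p$ denotes the rational prime below it, and $\F_\PP$ is an algebraic closure of $\OO_K/\PP$.
For a set $\Sigma$ of primes of $K$, put
\[
w_X(\Sigma)=\frac1{X\varphi(N)}\sum_{\PP\in\Sigma,\ p\le X}\log\Nm\PP .
\]
The \emph{upper density} of $\Sigma$ is $\limsup_{X\to\infty}w_X(\Sigma)$.
The set of all primes has density $1$, and those with $p\equiv\alpha\pmod N$ have density $1/\varphi(N)$.
Densities do not change if $N$ is replaced by a multiple and $\Sigma$ by the set of primes above it.

The \emph{degree} of a Laurent polynomial is the largest absolute value of an exponent occurring in it.
We put $\theta_i=z_i\,\partial/\partial z_i$ and $\dlog u=du/u$.

\subsection{The system attached to a family}

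\begin{definition}
A \emph{system} of size $\nu$ in $z_1,\ldots,z_g$ consists of the following data.
\begin{enumerate}
\item An integer $N_0$ and a finite set $\U$ made up of $z_1,\ldots,z_g$ and of binomials $1-\xi z^v$, with $\xi\in\mu_{N_0}$ and $v\in\Z^g$ primitive, no two of which have the same zero set.
\item Strictly lower triangular integer matrices $A_u$ $(u\in\U)$ of size $\nu$, such that $\Omega=\sum_uA_u\dlog u$ satisfies $\Omega\wedge\Omega=0$.
\end{enumerate}
A \emph{solution of degree $D$} is a collection of column vectors $F_p$ over $\Z_{(p)}[\mu_{N_0}][z^{\pm1}]$, indexed by the large primes $p$, such that $F_p$ has degree at most $Dp$ and $dF_p\equiv\Omega F_p\pmod p$.
\end{definition}

A point is \emph{regular} if no $u\in\U$ vanishes there.
For a word $\mathbf u=u_1\cdots u_m$ in $\U$, put $A_{\mathbf u}=A_{u_1}\cdots A_{u_m}$.
For a vector $f$ over any field, $\langle f\rangle$ denotes the span of all the $A_{\mathbf u}f$, including $f$ itself.
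Tensor products of solutions are solutions of the tensor product system, on which the $A_u$ act by the Leibniz rule.

Let $s=(y_0;y_1,\ldots,y_r;\kk)$.
If $k_j\ge2$, let $s_j^-$ be obtained by lowering $k_j$ by one.
If $k_j=1$, let $s_j'$ (resp.\ $s_j''$) be obtained by deleting the $j$-th position and multiplying $y_{j-1}$ (resp.\ $y_{j+1}$) by $y_j$; in $s_r''$ the color $y_r$ is simply dropped.
Treating twisted indices as basis vectors, we define
\begin{equation}\label{eq:d}
ds=\sum_{k_j\ge2}s_j^-\dlog y_j+\sum_{k_j=1}\Big(\frac{y_j}{1-y_j}\,s_j''-\frac1{1-y_j}\,s_j'\Big)\dlog y_j ,
\end{equation}
where the terms with $y_j$ constant are omitted.
This is the usual differential equation of multiple polylogarithms (see \cite[\S2]{G}), with the additional term $s_1'$.

\begin{proposition}\label{prop:system}
Let $\mathcal S$ be the finite set obtained by closing a family under the operations $s\mapsto s_j^-,s_j',s_j''$.
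Then \eqref{eq:d} defines a system with coordinates indexed by $\mathcal S$, and $F_p=(L_p(s))_{s\in\mathcal S}$ is a solution.
The $(s,\tilde s)$-entry of $A_u$ vanishes unless the weight of $\tilde s$ is one less than that of $s$.
\end{proposition}

\begin{proof}
The $j$-th term of the second sum in \eqref{eq:d} equals
\[(s_j'-s_j'')\dlog(1-y_j)-s_j'\dlog y_j.\]
For a suitable $N_0$, each non-constant $1-y_iy_{i+1}\cdots y_j$ $(1\le i\le j\le r)$ is a monomial times a product of binomials as in the definition.
We put all these binomials in $\U$, normalized so that the first non-zero entry of $v$ is positive, and we order $\mathcal S$ by weight.
This gives the matrices $A_u$.
The congruence $dF_p\equiv\Omega F_p$ follows from $d(y_0^p)\equiv0$ and
\[
\sum_{m_{j-1}>m>m_{j+1}}y^m=\frac{y^{m_{j+1}+1}-y^{m_{j-1}}}{1-y}\qquad(m_0=p,\ m_{r+1}=0).
\]

It remains to show that $\Omega\wedge\Omega=0$, that is, $d^2s=0$.
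First let the $y_j$ be independent variables, and write $d=\sum_j\partial_j\dlog y_j$.
The operators $\partial_i$ and $\partial_j$ visibly commute on $s$, except when $i,j$ are adjacent and $k_i=k_j=1$.
In that case put $x=y_i$ and $y=y_{i+1}$.
Both orders give
\[
\frac{s_{ll}}{(1-y)(1-xy)}-\frac{y\,s_{lr}}{(1-x)(1-y)}+\frac{x^2y\,s_{rr}}{(1-x)(1-xy)},
\]
where both positions have been deleted, and the subscripts record whether $x$ and $y$ were multiplied into the left or the right neighbour.
Now substitute $y_j=t_jz^{v_j}$ with general $t_j\in\C^\times$.
The forms $\dlog(1-tz^v)$, read as $0$ when $v=0$, depend continuously on $t$ at a general point $z$.
Hence the identity persists when the $t_j$ are the given roots of unity.
\end{proof}

The vector $F_p$ of Proposition \ref{prop:system} vanishes at no point, because its coordinates of weight zero are monomials.

\subsection{Characteristic zero}

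For a row vector $P$, put $\nabla_iP=\theta_iP+P\,\Omega(\theta_i)$.
If $dY=\Omega Y$, then $\theta_i(PY)=(\nabla_iP)Y$.

\begin{lemma}\label{lem:constant}
A subspace of $\C(z)^\nu$ that is stable under all $\nabla_i$ has a basis of constant row vectors.
Their $\C$-span is stable under right multiplication by all $A_u$.
\end{lemma}

\begin{proof}
By taking residues, we see that a non-trivial $\C$-linear combination of the forms $\dlog u$ is never the differential of a rational function.
Take the reduced echelon basis $(P^a)_{a\in I}$, in which $P^a_a=1$ and $P^a_j=0$ for $j>a$ and for $j\in I\setminus\{a\}$.
Then
\[
dP^a+P^a\Omega=\sum_{b\in I,\ b<a}(P^a\Omega)_b\,P^b .
\]
Suppose that $P^b$ is constant for $b<a$, and that $P^a_i$ is constant for $i>j$.
The $j$-th coordinate of this identity expresses $dP^a_j$ as a $\C$-linear combination of the $\dlog u$, so $P^a_j$ is constant.
By induction all the $P^a$ are constant.
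Comparing the coefficients of $\dlog u$ gives the second assertion.
\end{proof}

\subsection{Characteristic $p$}

Fix a system with a solution of degree $D$, and a prime $\PP$ with $p$ large.
Let $F$ be the reduction of $F_p$, and let $U=\langle F\rangle\subset\F_\PP(z)^\nu$.
In the Lie algebra generated by all the $A_u$, let $\mathfrak n$ be the ideal generated by those $A_u$ for which $u$ is a binomial.

\begin{lemma}\label{lem:modp}
Let $R=\dim U$.

\textup{i)} $U$ is the smallest subspace that contains $F$ and is stable under $\mathfrak n$.

\textup{ii)} There are a $\nu\times R$ matrix $\mathbf U(w)$ and a non-zero $\Delta(w)$, both over $\F_\PP[w^{\pm1}]$ and of degree at most $2\nu(D+1)$, with the following property.
If $\rho\in(\F_\PP^\times)^g$ is regular and $\Delta(\rho^p)\ne0$, then $\langle F(\rho)\rangle$ has dimension $R$ and is the column span of $\mathbf U(\rho^p)$.
\end{lemma}

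\begin{proof}
i) Let $U'$ be this smallest subspace, and put $\delta_i=\theta_i-A_{z_i}$.
We have $\delta_iF\in U'$ and $[\delta_i,\mathfrak n]\subset\mathfrak n$, so $\delta_i$ preserves $U'$.
Since $\theta_i^p=\theta_i$ and $A_{z_i}^p=0$, we get $\delta_i^p-\delta_i=A_{z_i}$.
Hence $U'$ is stable under every $A_u$.

ii) A Laurent polynomial, or a vector of them, can be written uniquely as
\begin{equation}\label{eq:slices}
\phi(z)=\sum_{a\in\{0,\ldots,p-1\}^g}z^a\phi_a(z^p),
\end{equation}
and each summand is obtained from $\phi$ by applying a polynomial in $\theta_1,\ldots,\theta_g$.
The space $U$ is stable under the $\theta_i$, so it is spanned by the vectors $(A_{\mathbf u}F)_a(z^p)$.
The $(A_{\mathbf u}F)_a(w)$ have degree at most $D+1$.
Choose $R$ independent ones as the columns of $\mathbf U(w)$, and let $\Delta_1$ be a non-zero maximal minor.
If $\Delta_1(\rho^p)\ne0$, then $\langle F(\rho)\rangle$ is contained in the column span of $\mathbf U(\rho^p)$.

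In $\F_\PP[z^{\pm1}][u^{-1}\mid u\in\U]$, consider the ideal generated by the $R\times R$ minors of the matrix with columns $A_{\mathbf u}F$.
It is stable under the $\theta_i$.
So if $\phi$ is a non-zero minor, the ideal contains every $\phi_a(z^p)$.
Let $\Delta_2$ be a non-zero $\phi_a$.
If $\rho$ is regular and $\Delta_2(\rho^p)\neq0$, then some minor is non-zero at $\rho$, and $\dim\langle F(\rho)\rangle\ge R$.
We take $\Delta=\Delta_1\Delta_2$.
\end{proof}

\begin{lemma}\label{lem:power}
Let $e\ge1$, $p>e\nu$ and $f\in\F_\PP^\nu$.
If a linear form $c$ is not zero on $\langle f\rangle$, then $c\otimes\mathrm{id}$ maps $\langle f^{\otimes e}\rangle$ onto $\langle f^{\otimes(e-1)}\rangle$.
\end{lemma}

\begin{proof}
For $j\le e$, the space $\langle f^{\otimes j}\rangle$ is spanned by the $x^{\otimes j}$, where $x$ runs over all vectors $\exp(t_1A_{u_1})\cdots\exp(t_mA_{u_m})f$.
If a linear form $\psi$ kills the image, then $c(x)\psi(x^{\otimes(e-1)})=0$ for all such $x$.
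Both factors are polynomials in $t_1,\ldots,t_m$.
Any word $u_1\cdots u_m$ can be lengthened so that the first factor is a non-zero polynomial.
Hence the second factor is zero, and $\psi$ kills $\langle f^{\otimes(e-1)}\rangle$.
\end{proof}

\section{Points on hypersurfaces}

\subsection{Conjugates in arithmetic progression}

Let $N_0\mid N$.
Let $\Gamma$ be the group of $\gamma\in(\Z/N\Z)^\times$ with $\gamma\equiv1\pmod{N_0}$, which we identify with $\mathrm{Gal}(K/\Q(\mu_{N_0}))$.
For $t\ge1$, put
\[
\Pi_t=\{(a,b)\in(\Z/N\Z)^2\mid a+jb\in\Gamma\ \text{ for }0\le j<t\}.
\]
This set contains $(1,0)$ and is stable under multiplication by $\Gamma$.
Hence, if $(a,b)$ is uniformly distributed on $\Pi_t$, then each $a+jb$ is uniformly distributed on $\Gamma$.

\begin{lemma}\label{lem:equi}
Given $g,N_0,t,D$ and $\delta>0$, there is $B$ with the following property.
If $\eta\in\mu_N^g$ is $B$-generic and $\Psi$ is a non-zero Laurent polynomial over $\C$ in $2g$ variables of degree at most $D$, then $\Psi(\eta^a,\eta^b)=0$ for at most $\delta|\Pi_t|$ pairs $(a,b)\in\Pi_t$.
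The same holds over $\F_\PP$ for all but finitely many $\PP$.
\end{lemma}

\begin{proof}
Consider a sequence of counterexamples with $B\to\infty$.
We first show that the points $(\eta^a,\eta^b)$ become equidistributed in $(S^1)^{2g}$.
Fix $(v,v')\in\Z^{2g}\setminus\{0\}$.
The order of the character $\chi(a,b)=\eta^{av+bv'}$ tends to infinity.
By the Chinese remainder theorem, its average over $\Pi_t$ is a product of local averages over the primes $q\mid N$, each of absolute value at most $1$.
The local condition at $q$ depends only on $(a,b)$ modulo $q^{f}$, where $f=\max(1,\mathrm{ord}_qN_0)$.
So the average is zero if $q^{f+1}$ divides the order of $\chi$ for some $q$.
Otherwise the order is exactly divisible by a prime $q$ that tends to infinity.
The local condition at this $q$ removes $t$ lines from $\F_q^2$, so the local average is at most $tq/(q^2-tq)$ in absolute value.
Weyl's criterion now gives equidistribution.

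After scaling and passing to a subsequence, the polynomials $\Psi$ converge to some $\Psi_\infty\ne0$.
For each $\kappa>0$, their zeros in $(S^1)^{2g}$ eventually lie in the closed set $\{|\Psi_\infty|\le\kappa\}$.
Its measure tends to $0$ with $\kappa$, which is a contradiction.

Finally, whether the points attached to a given subset of $\Pi_t$ lie on a hypersurface of degree at most $D$ is decided by the rank of a matrix over $\OO_K$.
These finitely many ranks are preserved modulo all but finitely many $\PP$.
\end{proof}

The case $t=1$ gives the same statement for the points $\eta^\gamma$ $(\gamma\in\Gamma)$ and polynomials in $g$ variables.

\subsection{Multiplicities}

We use the following theorem of Waldschmidt \cite{W} and Skoda \cite{Sk}.
It also follows from \cite[Theorem A]{ELS}.

\begin{lemma}\label{lem:W}
Let $S\subset\C^G$ be finite.
If a non-zero polynomial of total degree at most $E$ vanishes to order at least $m$ at each point of $S$, then a non-zero polynomial of total degree at most $GE/m$ vanishes on $S$.
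\end{lemma}

\section{A determinant estimate}

For a subspace $V\subset K^\nu$, let $V_\PP\subset\F_\PP^\nu$ be the span of the reduction of $V\cap\OO_K^\nu$.
The next proposition says that, at sufficiently general torsion points, the values of a solution cannot lie in subspaces much smaller than the spaces $\langle F_p(\rho)\rangle$.

\begin{proposition}\label{prop:det}
Fix a system of size $\nu$ in $G$ variables, a solution $(F_p)$ of degree $D$, a number $\delta>0$, and positive integers $R,d$ with
\begin{equation}\label{eq:Rd}
\delta R\ge8(2D+1)^Gd .
\end{equation}
There is $D'$, depending only on these data, with the following property.
Let $N_0\mid N$ and let $S\subset\mu_N^G$ be a set of regular points.
For each $\rho\in S$, let $V^\rho\subset K^\nu$ be a subspace of dimension at most $d$, and let $\Sigma_\rho$ be a set of primes $\PP$ modulo which
\[
F_p(\rho)\in V^\rho_\PP\quad\text{and}\quad\dim\langle F_p(\rho)\rangle\ge R .
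\]
Suppose that there are arbitrarily large $X$ with $w_X(\Sigma_\rho)\ge\delta$ for all $\rho\in S$.
Then $S$ lies on a hypersurface of degree at most $D'$.
\end{proposition}

\begin{proof}
Let $\lambda$ be large in terms of the fixed data, and put $D'=2\nu G^2\lambda$.
Suppose that $S$ lies on no hypersurface of degree at most $D'$.
Let $X$ tend to infinity through the given values, and put
\[
n=\lceil X\rceil,\qquad T=\lceil X/\lambda\rceil .
\]
The symbol $O(1)$ denotes a quantity bounded independently of $X$.
The constants $C_1,C_2$ below depend only on the system.

\medskip
\noindent\emph{Step 1: integral vectors that approximate the values.}
Keep in $\Sigma_\rho$ only the primes with $T<p\le X$, and put
\[
\Lambda_\rho=\frac1{\varphi(N)}\sum_{\PP\in\Sigma_\rho}\log\Nm\PP\ \ge\ \frac{\delta X}2 .
\]
Let $d'=\dim V^\rho$.
In the lattice $V^\rho\cap\OO_K^\nu$, of rank $d'\varphi(N)$, consider the vectors that are congruent to a multiple of $F_p(\rho)$ modulo every $\PP\in\Sigma_\rho$.
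They form a sublattice of index $\prod_\PP(\Nm\PP)^{d'-1}$.
By Minkowski's theorem it contains a vector $r_\rho\ne0$ with
\begin{equation}\label{eq:mink}
\log\|\sigma r_\rho\|\le\Big(1-\frac1d\Big)\Lambda_\rho+O(1)
\end{equation}
for every embedding $\sigma:K\to\C$.
By \eqref{eq:mink}, a non-zero coordinate of $r_\rho$ has norm less than $\prod_\PP\Nm\PP$.
So $r_\rho$ is a non-zero multiple of $F_p(\rho)$ modulo some $\PP\in\Sigma_\rho$, and therefore $\dim\langle r_\rho\rangle\ge R$.

Choose an $R\times\nu$ integer matrix $E$ that has rank $R$ on every $\langle r_\rho\rangle$.
It suffices to avoid the zeros of a polynomial of total degree $R|S|$, so its entries can be taken to be $O(1)$.

\medskip
\noindent\emph{Step 2: a matrix of full rank.}
Let $Y_\rho$ be the germ at $\rho$ of the solution of $dY=\Omega Y$ with $Y_\rho(\rho)=r_\rho$.
Put $\beta_\rho=\prod_{u\in\U}u(\rho)\in\OO_K\setminus\{0\}$, and use the local coordinates $x_i$ given by $z_i=\rho_i(1+\beta_\rho x_i)$.
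Let $\mathbf M$ be the matrix with rows $(\rho,\kappa)$, where $\rho\in S$, $\kappa\in\Z_{\ge0}^G$ and $\kappa_1+\cdots+\kappa_G<T$, and with columns $(i,a)$, where $1\le i\le R$ and $a\in\{0,\ldots,n-1\}^G$.
Its entry is
\[
\mathrm{lcm}(1,\ldots,T)^\nu\times\big(\text{coefficient of $x^\kappa$ in }z^a(EY_\rho)_i\big).
\]

We claim that the columns are linearly independent.
If not, there is a row vector $P=QE$, with $Q\neq0$ a polynomial vector of total degree at most $Gn$, such that $PY_\rho$ vanishes to order at least $T$ at every $\rho\in S$.
The $\C(z)$-span of the iterated $\nabla$-derivatives of $P$ is spanned by derivatives of order less than $\nu$.
Choose a basis among these, clear denominators by a power of $\prod_uu$ and a monomial, and let $\mathbf P$ be the matrix with these rows.
Its entries have total degree at most $Gn+O(1)$, and $\mathbf PY_\rho$ vanishes to order at least $T-\nu$ at $\rho$.

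By Lemma \ref{lem:constant} we have $\mathbf P=\mathbf Q\mathbf B$, where $\mathbf B$ is constant, the row span of $\mathbf B$ is stable under the $A_u$, and $\mathbf Q$ is a square polynomial matrix with $\det\mathbf Q\ne0$.
The total degree of $\det\mathbf Q$ is at most $\nu Gn+O(1)$.
If $\mathbf Br_\rho=0$, then $\mathbf B$, and hence $P$, would kill $\langle r_\rho\rangle$, contrary to the choice of $E$.
So $\mathbf Br_\rho\ne0$, and the identity
\[
\det\mathbf Q\cdot\mathbf BY_\rho=\adj(\mathbf Q)\,\mathbf PY_\rho
\]
shows that $\det\mathbf Q$ vanishes to order at least $T-\nu$ at every $\rho\in S$.
By Lemma \ref{lem:W}, the set $S$ lies on a hypersurface of degree at most $D'$.
This contradiction proves the claim.
We select $H=Rn^G$ rows of $\mathbf M$ whose determinant $\mathcal D$ is not zero.

\medskip
\noindent\emph{Step 3: an upper bound.}
For $u\in\U$, the series $u(z)/u(\rho)$ lies in $\OO_K[[x]]$ and has constant term $1$, because $u(\rho)$ divides $\beta_\rho$.
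Contracting $dY=\Omega Y$ with $\sum_ix_i\,\partial/\partial x_i$ gives a recursion
\begin{equation}\label{eq:rec}
mY_m=\sum_{j=1}^m\Omega_jY_{m-j}
\end{equation}
for the homogeneous parts of $Y_\rho$, in which the $\Omega_j$ are strictly triangular matrices over $\OO_K[x]$.
Hence the entries of $\mathbf M$ lie in $\OO_K$.

All conjugates of $\beta_\rho$ and of $\beta_\rho/u(\rho)$ have absolute value at most $2^{|\U|}$.
So there is a polydisc, depending only on the system, on which every conjugate of every series $u(z)/u(\rho)$ stays within $1/2$ of $1$.
On a smaller polydisc the conjugate $\sigma Y_\rho$ is then bounded by a constant times $\|\sigma r_\rho\|$.
On $|x_i|\le1/\lambda$, the conjugates of $z^a$ are bounded by $\exp(2^{|\U|}Gn/\lambda)$.
By Cauchy's inequality and \eqref{eq:mink}, all conjugates of the entries in a row $(\rho,\kappa)$ are at most $\exp\big((1-1/d)\Lambda_\rho+C_1T\log\lambda\big)$ in absolute value.
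Hadamard's inequality gives
\begin{equation}\label{eq:upper}
\frac{\log|\Nm_{K/\Q}\mathcal D|}{\varphi(N)}\le\Big(1-\frac1d\Big)\sum_{(\rho,\kappa)}\Lambda_\rho+C_2HT\log\lambda ,
\end{equation}
where the sum is over the selected rows.

\medskip
\noindent\emph{Step 4: a lower bound.}
Let $T<p\le X$ and $\PP\in\Sigma_\rho$.
Modulo $\PP$, the Taylor series of $F_p$ at $\rho$ also satisfies \eqref{eq:rec}.
As $p>T$, the series $Y_\rho$ is congruent to a constant multiple of it in degrees less than $T$.
Hence, modulo $\PP$, every row $(\rho,\kappa)$ with $\PP\in\Sigma_\rho$ factors through the same linear map
\[
(i,a)\longmapsto z^a(EF_p)_i\in\F_\PP[z^{\pm1}].
\]
The rank of this map is at most $(2Dp+n)^G\le(2D+1)^Gn^G$.
Therefore
\[
\mathrm{ord}_\PP\,\mathcal D\ge\#\{\text{selected rows }(\rho,\kappa)\mid\PP\in\Sigma_\rho\}-(2D+1)^Gn^G .
\]
Summing over all $\PP$ with $T<p\le X$ and using $\sum_{p\le X}\log p\le2X$, we obtain
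\begin{equation}\label{eq:lower}
\frac{\log|\Nm_{K/\Q}\mathcal D|}{\varphi(N)}\ge\sum_{(\rho,\kappa)}\Lambda_\rho-2(2D+1)^Gn^GX .
\end{equation}

We compare \eqref{eq:upper} with \eqref{eq:lower} and divide by $HX$.
With \eqref{eq:Rd}, this gives
\[
\frac\delta{2d}\le\frac{2(2D+1)^G}R+\frac{2C_2\log\lambda}\lambda\le\frac\delta{4d}+\frac{2C_2\log\lambda}\lambda ,
\]
which is false if $\lambda$ is large in terms of $C_2,\delta$ and $d$.
\end{proof}

\section{Lifting of congruences}

\subsection{Exceptional primes}

Fix a family in $g\ge1$ variables.
Let $(F_p)$ be the solution given by Proposition \ref{prop:system}, of size $\nu$ and degree $D$.
Let $N_0\mid N$ and $\eta\in\mu_N^g$, and let $c\in\OO_K^\nu$ be a row vector.
We call $\PP$ \emph{exceptional} if, modulo $\PP$, the form $c$ kills $F_p(\eta)$ but does not kill $\langle F_p(\eta)\rangle$.

\begin{theorem}\label{thm:exc}
For $0<\varepsilon<1$ there is $B$, depending only on the family and on $\varepsilon$, such that the exceptional primes have upper density at most $\varepsilon$ whenever $\eta$ is $B$-generic.
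\end{theorem}

\begin{proof}[Deduction of Theorem \ref{thm:lift}]
We may assume that $g\ge1$, that $N_0\mid N$ and that the $c_i$ are integral, so that $\Phi_p=cF_p$.
If $B$ is large, then $\eta$ is regular, and it remains so modulo all but finitely many $\PP$.
Suppose that $\Phi_p(\eta)\equiv0$ and that $\PP$ is not exceptional.
Every iterated $\theta$-derivative of $F_p$ at $\eta$ lies in $\langle F_p(\eta)\rangle$, so all such derivatives of $\Phi_p$ vanish at $\eta$.
Hence $(\Phi_p)_a(\eta^p)\equiv0$ for every $a$ in \eqref{eq:slices}, which is the assertion.
\end{proof}

\subsection{Proof of Theorem \ref{thm:exc}}

Suppose that the upper density exceeds $\varepsilon$.
We shall reach a contradiction if $B$ is large.
We freely discard finitely many primes.

\medskip
\noindent\emph{Step 1: passing to a power.}
Call $\gamma\in\Gamma$ \emph{exceptional for $\PP$} if $\gamma^{-1}\PP$ is exceptional.
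Since $\gamma$ fixes the coefficients of $F_p$, this means that, modulo $\PP$, the form $\gamma(c)$ kills $F_p(\eta^\gamma)$ but not $\langle F_p(\eta^\gamma)\rangle$.
The action of $\Gamma$ preserves norms.
So the primes $\PP$ for which at least $\varepsilon|\Gamma|/2$ elements of $\Gamma$ are exceptional have upper density at least $\varepsilon/2$.

Put $\tau=4^{-4/\varepsilon}$.
Let $h_\PP(e)$ be the dimension of $\langle F_p^{\otimes e}\rangle$ over $\F_\PP(z)$.
This space consists of symmetric tensors, so $1\le h_\PP(e)\le(e+1)^\nu$.
Hence there is $e_0=e_0(\nu,\tau)$ such that each $\PP$ admits $e$ with $1\le e\le e_0$ and $h_\PP(e-1)\ge(1-\tau)h_\PP(e)$.
By the pigeonhole principle, there are $e\le e_0$, $R\le(e_0+1)^\nu$ and a set $\mathcal P$ of upper density at least
\[
\delta_0=\frac{\varepsilon}{2e_0(e_0+1)^\nu}
\]
such that each $\PP\in\mathcal P$ has at least $\varepsilon|\Gamma|/2$ exceptional $\gamma$ and satisfies
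\[
h_\PP(e)=R,\qquad h_\PP(e-1)\ge m:=\lceil(1-\tau)R\rceil .
\]
The number of possible pairs $(e,R)$ is bounded in terms of the family and $\varepsilon$, so the constants below may depend on $(e,R)$.
We write $H_p=F_p^{\otimes e}$ and $C=c\otimes\mathrm{id}$, a matrix of size $\nu^{e-1}\times\nu^e$.

\medskip
\noindent\emph{Step 2: a parametrization with boundedly many constants.}
For $\PP\in\mathcal P$, apply Lemma \ref{lem:modp} ii) to $H_p$ and to $F_p^{\otimes(e-1)}$.
Let $\mathbf U_\PP(w)$ be the matrix obtained for $H_p$.
Call $\gamma$ \emph{ordinary for $\PP$} if $\eta^\gamma$ is regular modulo $\PP$ and neither of the two polynomials $\Delta$ vanishes at $\eta^{\gamma p}$.

Let $\mathbf U(w)$ be the universal $\nu^e\times R$ matrix of Laurent polynomials of degree at most $2\nu^e(eD+1)$, and let $Z$ be the universal $m\times\nu^{e-1}$ matrix.
Denote by $v=(v_1,\ldots,v_q)$ the list of their indeterminate coefficients.
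For $\gamma\in\Gamma$, write $Z\,\gamma(C)\,\mathbf U(w)=(M_1\mid M_2)$ with $M_1$ of size $m\times m$, and put
\[
\mathbf W_\gamma(w)=\mathbf U(w)\begin{pmatrix}-\adj(M_1)M_2\\ \det(M_1)\,I_{R-m}\end{pmatrix}.
\]
This matrix has $R-m\le\tau R$ columns.
The entries of $\mathbf U$ and $\mathbf W_\gamma$ lie in $\OO_K[v,w^{\pm1}]$ and have degree at most some $D_1$.
Both $q$ and $D_1$ are bounded in terms of the family and $\varepsilon$.

If $\gamma$ is ordinary and exceptional for $\PP$, then $\gamma(C)\mathbf U_\PP(\eta^{\gamma p})$ has rank at least $m$, by Lemma \ref{lem:power}.
Multiply $\mathbf U_\PP$ on the right by a general invertible matrix over $\F_\PP$, and take a general $Z$ over $\F_\PP$.
This gives a specialization $v_\PP\in\F_\PP^q$ of $v$ such that $\det M_1\ne0$ at $w=\eta^{\gamma p}$ for all these finitely many $\gamma$.
For such $\gamma$ we also have $\gamma(C)H_p(\eta^\gamma)=0$.
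Thus, for $v=v_\PP$ and $\gamma$ ordinary,
\begin{equation}\label{eq:span}
\begin{gathered}
H_p(\eta^\gamma)\text{ lies in the column span of }\mathbf U(\eta^{\gamma p}),\\
\text{and in that of }\mathbf W_\gamma(\eta^{\gamma p})\text{ if $\gamma$ is exceptional.}
\end{gathered}
\end{equation}

\medskip
\noindent\emph{Step 3: a product of $t$ conjugates.}
Let $t$ be a large integer.
In the $2g$ variables $(z,y)$, put
\[
\mathbf H_p(z,y)=\bigotimes_{j=0}^{t-1}H_p(zy^j).
\]
The binomials $u(zy^j)$ have primitive exponents and pairwise distinct zero sets.
So $(\mathbf H_p)$ is a solution, of degree $eDt^2$, of a system in which the matrix attached to $u(zy^j)$ is $A_u$ acting on the $j$-th factor alone.
The matrix attached to $z_i$ is the sum of the actions of $A_{z_i}$ on all the factors.
The Lie algebra generated by these matrices therefore contains the action of $\mathfrak n$ on each single factor.
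By Lemma \ref{lem:modp} i), the space $\langle\mathbf H_p\rangle$ has dimension at least $R^t$ over $\F_\PP(z,y)$ for $\PP\in\mathcal P$.

For $(a,b)\in\Pi_t$, put $\gamma_j=a+jb$ and $\rho=(\eta^a,\eta^b)$, so that $\mathbf H_p(\rho)=\bigotimes_jH_p(\eta^{\gamma_j})$.
Call $(a,b)$ \emph{good for $\PP$} if the following conditions hold.
\begin{enumerate}
\item Modulo $\PP$, the point $\rho$ is regular, all $\gamma_j$ are ordinary, and $\dim\langle\mathbf H_p(\rho)\rangle\ge R^t$.
\item The set $J$ of those $j$ for which $\gamma_j$ is exceptional has at least $\varepsilon t/4$ elements.
\end{enumerate}
The mean of $|J|$ over $\Pi_t$ is at least $\varepsilon t/2$, so (2) holds for a proportion at least $\varepsilon/4$ of the pairs.
Apply Lemma \ref{lem:modp} ii) also to $\mathbf H_p$, and note that $\Delta(z^p)$ is the $p$-th power of a Laurent polynomial of the same degree as $\Delta$.
We see that (1) holds when $\rho$ avoids a hypersurface over $\F_\PP$ whose degree is bounded in terms of the family, $\varepsilon$ and $t$.
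By Lemma \ref{lem:equi}, if $B$ is large, a proportion at least $\varepsilon/8$ of the pairs is good for each $\PP\in\mathcal P$.

Given $(a,b)$ and a set $J$ with $|J|\ge\varepsilon t/4$, consider the matrix
\[
\bigotimes_{j=0}^{t-1}\mathbf X_j(wx^j),\qquad\mathbf X_j=\begin{cases}\mathbf W_{\gamma_j}&(j\in J),\\ \mathbf U&(j\notin J),\end{cases}
\]
over $\OO_K[v,w^{\pm1},x^{\pm1}]$.
It has at most $\tau^{\varepsilon t/4}R^t=4^{-t}R^t$ columns, and its degree is at most $D_1t^2$.
Expand each column in the monomials in $v,w,x$, and let $V(a,b,J)$ be the $K$-span of all the coefficient vectors.
This space does not depend on $\PP$, and its dimension is at most
\[
d=\big\lfloor4^{-t}R^t(2D_1t^2+1)^{q+2g}\big\rfloor .
\]
If $(a,b)$ is good for $\PP$ with set $J$, specialize $(v,w,x)$ to $(v_\PP,\eta^{ap},\eta^{bp})$.
Then \eqref{eq:span} gives
\begin{equation}\label{eq:inV}
\mathbf H_p(\rho)\in V(a,b,J)_\PP .
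\end{equation}
In particular $d\ge1$, because $\mathbf H_p(\rho)\neq0$.

\medskip
\noindent\emph{Step 4: the contradiction.}
Put $\delta=2^{-t}\varepsilon\delta_0/32$.
We fix $t$, depending only on the family and $\varepsilon$, so large that
\[
\delta\ge8(2eDt^2+1)^{2g}\cdot4^{-t}(2D_1t^2+1)^{q+2g}.
\]
Then \eqref{eq:Rd} holds for $(\mathbf H_p)$, with $G=2g$ and with $R^t$ in place of $R$.
Let $D'$ be the resulting constant of Proposition \ref{prop:det}.

There are arbitrarily large $X$ with $w_X(\mathcal P)\ge\delta_0/2$.
Let $\Sigma_{a,b}$ be the set of $\PP\in\mathcal P$ for which $(a,b)$ is good.
The numbers $w_X(\Sigma_{a,b})$ are at most $w_X(\mathcal P)$, and their mean is at least $\varepsilon w_X(\mathcal P)/8$.
So $w_X(\Sigma_{a,b})\ge\varepsilon\delta_0/32$ for a proportion at least $\varepsilon/16$ of the pairs.
For each of these pairs, one of the at most $2^t$ sets $J$ occurs on a subset of $\Sigma_{a,b}$ with $w_X\ge\delta$.
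There are only finitely many possibilities for the pairs and their sets $J$, so we may take them to be the same for arbitrarily large $X$.

By (1), \eqref{eq:inV} and Proposition \ref{prop:det}, the corresponding points $(\eta^a,\eta^b)$ lie on a hypersurface of degree at most $D'$.
Since $t$ and $D'$ do not depend on $N$, $\eta$ or $c$, this contradicts Lemma \ref{lem:equi} for large $B$.
\qed

\section{The cyclotomic Kaneko--Zagier conjecture}

\subsection{The symbol of a relation}\label{ssec:symbol}

We keep the notation of \S5.1.
For $\alpha\in(\Z/N\Z)^\times$, let $f_\alpha\in K^\nu$ be the vector whose coordinate at $s$ is $y_0(\eta)^\alpha$ if $s$ has weight zero, and is $0$ otherwise.
Suppose that $c$ is supported in weights at most $k$.
We call the collection of numbers
\[
cA_{\mathbf u}f_\alpha\in K\qquad(\mathbf u\text{ a word of length }k)
\]
the \emph{symbol} of $c$ in the class $\alpha$.
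Since each $A_u$ shifts the weight by one, it depends only on the part of $c$ of weight $k$, and
\begin{equation}\label{eq:symbol}
cA_{\mathbf u}F_p(\eta)=cA_{\mathbf u}f_\alpha\qquad(p\equiv\alpha\bmod N).
\end{equation}
So if the symbol in the class $\alpha$ is not zero, then all but finitely many $\PP$ with $p\equiv\alpha\pmod N$ and $cF_p(\eta)\equiv0\pmod\PP$ are exceptional.

On a coset of $\Gamma$ the numbers $\xi^\alpha$ $(\xi\in\mu_{N_0})$ are constant.
Hence, on each coset,
\begin{equation}\label{eq:Psi}
cA_{\mathbf u}f_\alpha=\Psi_{\mathbf u}(\eta^\alpha),
\end{equation}
where $\Psi_{\mathbf u}$ is a Laurent polynomial whose degree is bounded in terms of the family.

\subsection{Symmetric values}

Let $|y_1|=\cdots=|y_r|=1$ and $0<t<1$, and put
\[
\Li(ty_1,y_2,\ldots,y_r;\kk)=\sum_{m_1>\cdots>m_r>0}\frac{(ty_1)^{m_1}y_2^{m_2}\cdots y_r^{m_r}}{m_1^{k_1}\cdots m_r^{k_r}} .
\]
As $t\to1$, this is a polynomial in $\log(1-t)$ up to $o(1)$.
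Its constant term is the shuffle regularized value $L_\sh(y_1,\ldots,y_r;\kk)$.
At roots of unity, it is a rational combination of convergent values of the same weight and level.
With the harmonic regularization $L_*(\,\cdot\,;T)$, the symmetric value of \cite[\S3]{T} is
\begin{equation}\label{eq:LS}
\begin{aligned}
L^{\mathcal S}_\alpha\binom{\veta}{\kk}=\sum_{j=0}^r&(-1)^{k_1+\cdots+k_j}(\eta_1\cdots\eta_j)^\alpha\,
L_*\big(\eta_j^{-1},\ldots,\eta_1^{-1};k_j,\ldots,k_1;\tfrac{\pi i}2\big)\\
&\times L_*\big(\eta_{j+1},\ldots,\eta_r;k_{j+1},\ldots,k_r;-\tfrac{\pi i}2\big).
\end{aligned}
\end{equation}
By Racinet's regularization relation (\cite{R}, see \cite[\S3.5]{T}), the difference $L_*-L_\sh$ is a rational combination, homogeneous in the weight, of products of a value $L_\sh$ with a non-constant monomial in $T,\zeta(2),\zeta(3),\ldots$.
So, modulo $\mathcal I^{(4)}_k$ in weight $k$, we may replace $L_*$ by $L_\sh$ in \eqref{eq:LS}.

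\begin{proposition}\label{prop:sym}
For each family there is $M$ with the following property.
Let $\eta$ be a regular torsion point, and let $c=(c_s)$ be supported in weight $k$.
If the symbol of $c$ in the class $\alpha$ is zero, then
\[
\sum_sc_s\,y_0(\eta)^\alpha L^{\mathcal S}_\alpha\binom{y_1(\eta),\ldots,y_r(\eta)}{k_1,\ldots,k_r}\in\mathcal I_k^{(M)} .
\]
\end{proposition}

\begin{proof}
Let $\mathcal T$ be the set of regular points of $(S^1)^g$.
For $s\in\mathcal S$ and $z\in\mathcal T$, put
\begin{align*}
G_s(z)=\sum_{j=0}^r&(-1)^{k_1+\cdots+k_j}\,(y_0y_1\cdots y_j)(\eta)^\alpha\\
&\times L_\sh(y_j^{-1},\ldots,y_1^{-1};k_j,\ldots,k_1)\,L_\sh(y_{j+1},\ldots,y_r;k_{j+1},\ldots,k_r),
\end{align*}
where the arguments of $L_\sh$ are evaluated at $z$.
It suffices to show that $cG(\eta)\in\mathcal I_k^{(M)}$ with $4\mid M$.

We first check that $dG=\Omega G$.
For $t<1$, the series $\Li(ty_1,y_2,\ldots;\kk)$ satisfies \eqref{eq:d}, with $ty_1$ in place of $y_1$ and with the term $s_1'$ omitted.
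It is an iterated integral from $0$ to $t$ with poles at $0$ and at the points $(y_1\cdots y_j)^{-1}$.
Locally on $\mathcal T$, each of these points is either identically $1$ or bounded away from $1$.
So the expansion as $t\to1$ is locally uniform, and the integrated form of \eqref{eq:d} passes to the limit.
Thus $L_\sh$ satisfies \eqref{eq:d} without the term $s_1'$, and the same is true for the reversed and inverted colors.

Now consider the coefficient of $\dlog y_i$ in $dG_s$, where $y=y_i$ is not constant.
If $k_i\ge2$, it is clearly $G_{s_i^-}$.
Let $k_i=1$.
The summand $j=i-1$ gives $y/(1-y)$ times the summand of $G_{s_i''}$ that is cut at the deleted position.
The summand $j=i$ gives $y^{-1}/(1-y^{-1})=-1/(1-y)$ times the corresponding summand of $G_{s_i'}$.
Each other $j$ gives one summand of each, with the same two coefficients; for $j>i$ we use $-1/(1-y^{-1})=y/(1-y)$.
Adding these up, we recover \eqref{eq:d}.

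The set $\mathcal T$ has finitely many connected components.
Choose a torsion point in each, and let $M$ be a common multiple of $4$, of $N_0$ and of their orders.
Let $\zeta$ be the chosen point in the component of $\eta$.
Join $\zeta$ to $\eta$ in $\mathcal T$ by finitely many arcs with torsion endpoints, along each of which only one coordinate moves.
Then
\[
cG(\eta)=\sum_{\mathbf u}I(\mathbf u)\,cA_{\mathbf u}G(\zeta),
\]
where $I(\mathbf u)$ is the iterated integral of the forms $\dlog u$ attached to $\mathbf u$, and only words of length $j\le k$ contribute.
On each arc these forms have poles only at $0$, at $\infty$ and at roots of unity.
Deforming the arc into two radii and an infinitesimal arc at $0$, we see that $I(\mathbf u)\in\mathcal Z^{(\infty)}_j$.
Moreover $cA_{\mathbf u}G(\zeta)\in\mathcal Z^{(M)}_{k-j}$.
For $j=k$ this number is $cA_{\mathbf u}f_\alpha$, which is zero.
Hence $cG(\eta)\in\mathcal I^{(M)}_k$.
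\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

To each family with $g\ge1$ we attach an integer $B$ so large that the following hold for $B$-generic points: they are regular; Theorem \ref{thm:exc} applies with
\[
\varepsilon'=\min\Big(\varepsilon,\frac1{3\varphi(N_0)}\Big);
\]
and Lemma \ref{lem:equi} applies with $t=1$ and $\delta=1/2$ to the polynomials in \eqref{eq:Psi}.

We claim that there is a finite list of families, depending only on $k,\ell,\varepsilon$, such that the data $(\omega_i;\veta_i;\kk_i)_{1\le i\le \ell}$ are always the value of one of them at a point $\eta\in\mu_N^g$ that is $B$-generic for that family.
Here we allow $g=0$.
Start with the finitely many families in which all the colors and all the $\omega_i$ are independent variables.
If the point $\eta$ is not $B$-generic, then there is a primitive $v$ with $\max_j|v_j|\le B$ such that $\eta^v$ has order at most $B$.
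Make a change of coordinates in $GL_g(\Z)$, depending only on $v$, that turns $z^v$ into the last coordinate, and set this coordinate equal to $\eta^v$.
This gives one of finitely many families in $g-1$ variables.
The process ends, which proves the claim.

Let $M$ be a common multiple of $4$, of the integers $N_0$ and of the integers in Proposition \ref{prop:sym}, for all families in the list.
If $g=0$, each symmetric value in \eqref{eq:relS} lies in $\mathcal Z^{(M)}_k$, and there is nothing to prove.
Let $g\ge1$.
We may assume that the $c_i$ are integral.
Replacing $N$ by a multiple and $\mathcal C$ by its inverse image, we may also assume that $N_0\mid N$.

If $\alpha\in\mathcal C$, then \eqref{eq:relA} says that $cF_p(\eta)\equiv0\pmod\PP$ for all but finitely many $\PP$ with $p\equiv\alpha\pmod N$.
By \S\ref{ssec:symbol}, each $\alpha\in\mathcal C$ with non-zero symbol contributes a set of exceptional primes of density $1/\varphi(N)$.
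By Theorem \ref{thm:exc}, there are at most $\varepsilon'\varphi(N)$ such classes.
For all other $\alpha\in\mathcal C$, Proposition \ref{prop:sym} gives \eqref{eq:relS}.

Finally, let $\mathcal C=(\Z/N\Z)^\times$.
As $\varepsilon'\varphi(N)\le|\Gamma|/3$, the symbol vanishes on at least two thirds of each coset $\alpha_0\Gamma$.
Lemma \ref{lem:equi}, applied to $\eta^{\alpha_0}$, shows that the polynomials $\Psi_{\mathbf u}$ in \eqref{eq:Psi} are zero.
So the symbol vanishes in every class, and \eqref{eq:relS} holds for every $\alpha$.
\qed

\subsection{Linear independence}

Call a twisted index \emph{positive} if $y_0=1$ and each $y_1\cdots y_j$ $(1\le j\le r)$ has the form $\xi z^v$ with $v\in\Z_{\ge0}^g\setminus\{0\}$.
Then $\Li(s)=\Li(y_1,\ldots,y_r;\kk)$ is a power series in $z$, without constant term if $r\ge1$.

\begin{theorem}\label{thm:indep}
Let $s_1,\ldots,s_\ell$ be positive twisted indices such that the series $\Li(s_i)$ are linearly independent over $\C$, and let $\varepsilon>0$.
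There is $B$ such that, for every $B$-generic $\eta\in\mu_N^g$ with $N_0\mid N$ and every non-zero $(c_i)\in K^\ell$, the primes $\PP$ with
\[
\sum_ic_iL_p(s_i)(\eta)\equiv0\pmod\PP
\]
have upper density at most $\varepsilon$.
\end{theorem}

\begin{proof}
We may assume that the $c_i$ are integral.
Let $k$ be the largest weight in which $c$ is not zero, and let $c'$ be the part of $c$ of weight $k$.
For $s\in\mathcal S$, the twist $y_0$ is either $1$, in which case $s$ is positive, or a non-constant monomial.
Put $G_s=\Li(s)$ in the first case and $G_s=0$ in the second.
Then $dG=\Omega G$.

Suppose that $c'A_{\mathbf u}G=0$ for all words $\mathbf u$ of length $k$.
By descending induction on the length, $c'A_{\mathbf u}G$ is then constant for each shorter word, and so it is zero, having no constant term.
Thus $c'G=0$, contrary to the assumption.
Hence $c'A_{\mathbf u}G\ne0$ for some $\mathbf u$ of length $k$.
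This number is the constant term of $\Psi_{\mathbf u}$, on every coset of $\Gamma$.

By Lemma \ref{lem:equi}, if $B$ is large, the symbol of $c$ vanishes in at most $\varepsilon\varphi(N)/2$ classes.
In the other classes, all but finitely many of the primes in question are exceptional.
We conclude by Theorem \ref{thm:exc}, applied with $\varepsilon/2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:indep}]
Take the twisted indices with $y_0=1$ and with all $y_1\cdots y_j$ in $\mu_{N_0}\cdot\{z_1,\ldots,z_g\}$.
They are positive.
On a general line through the origin, the series $\Li(s)$ become iterated integrals, attached to distinct words, of logarithmic forms with distinct poles.
Such iterated integrals are linearly independent, so Theorem \ref{thm:indep} applies.
Each class in which the relation holds contributes a set of primes of density $1/\varphi(N)$.
\end{proof}

\end{document}
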